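\documentclass[11pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,mathtools,bm,enumerate}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Claim}[Theorem]{Claim}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\let\leq=\leqslant
\let\geq=\geqslant
\newcommand{\A}{\bm{A}}
\newcommand{\B}{\bm{B}}
\newcommand{\CC}{\bm{C}}
\newcommand{\Lat}{\bm{L}}
\newcommand{\MO}{\bm{MO}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\OML}{\mathsf{OML}}
\newcommand{\MOL}{\mathsf{MOL}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\gr}{\mathsf{gr}}
\newcommand{\spn}[1]{\langle #1\rangle}

\begin{document}

\title{Nonsurjective epimorphisms of orthomodular lattices}
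\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We answer in the negative the question of whether epimorphisms are surjective in the variety of orthomodular lattices. For every even $n \geq 6$, the eight-element lattice $\MO_3$ has an embedding into the ortholattice of subspaces of $\Q^n$ that is an epimorphism among all orthomodular lattices. The same example settles the question for modular ortholattices and for the variety generated by any Hilbert lattice of dimension at least six. It follows that orthomodular quantum logic lacks the Beth definability property, and the method refutes deductive interpolation as well. Lastly, for $n \geq 4$, we determine the dominion of every subalgebra of the subspace ortholattice of $\Q^n$ relative to modular ortholattices.
\end{abstract}

\maketitle

\section{Introduction}

Orthomodular lattices abstract the lattices of closed subspaces of Hilbert spaces and provide the algebraic semantics of quantum logic (see, e.g., \cite{Kal83,HW21}). They form a variety $\OML$, which contains the variety $\MOL$ of modular ortholattices. Both lie between Boolean algebras and ortholattices, and in these two varieties every epimorphism is surjective. Whether this is also true in $\OML$ is a problem studied by Bruns and Harding (see \cite{BHepi} and \cite[Chap.~9]{BHsurvey}). To the best of our knowledge, it has remained open both for $\OML$ and for $\MOL$.

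We show that the answer is negative in both cases, by means of a single example. Its domain has eight elements and its codomain is the ortholattice of subspaces of $\Q^6$.

\subsection*{Epimorphisms and implicit operations}

Let $\K$ be a class of similar algebras and $\A$ a subalgebra of some $\B \in \K$, in symbols $\A \leq \B$. Following Isbell \cite{Isb66}, the \emph{dominion} $\mathsf{d}_\K(\A,\B)$ consists of the elements $b \in B$ such that any two homomorphisms from $\B$ to a common member of $\K$ that agree on $A$ also agree on $b$. The inclusion of $\A$ into $\B$ is an \emph{epimorphism} in $\K$ precisely when $\mathsf{d}_\K(\A,\B) = B$.

Our view of dominions follows the work of Carai, Kurtzhals, and Moraschini on reduced commutative rings \cite{CKM26}. They account for dominions by means of \emph{implicit operations}, that is, definable partial functions preserved by homomorphisms (see \cite{CKM25}). In their case the relevant operations are weak inverses and weak prime roots. These become terms in a richer structure, to which ring homomorphisms lift automatically, and dominions are then computed by generating subalgebras of the richer structure.

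For the ortholattice $\Lat(\Q^n)$ of subspaces of $\Q^n$, the natural richer structure is the matrix ring $M_n(\Q)$. It suggests an implicit operation, namely, ``taking an eigenspace''. Write $P_U$ for the orthogonal projection onto $U$. If $M = P_UP_VP_U - \lambda I$ with $\lambda \in \Q$, then $\Q[M]$ is a finite product of fields, and the projection onto the kernel of $M$ is $I - M^*M$, where $M^*$ is the weak inverse of $M$ in the sense of \cite{CKM26}. Thus the $\Q$-algebra generated by $P_U$ and $P_V$ detects this eigenspace, while the ortholattice generated by $U$ and $V$ usually does not.

When the codomain of a homomorphism is modular and $n \geq 4$, von Neumann's coordinatization theorem supplies the required lifting to $M_n(\Q)$. The difficulty is that arbitrary orthomodular lattices have no such coordinates. We replace matrices by compositions of Sasaki projections, and prove that certain matrix identities are inherited by these compositions in \emph{every} orthomodular codomain (see Theorem~\ref{Thm:factorization}). One such identity suffices to determine an eigenspace.

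\subsection*{The main result}

Let $m \geq 3$ and let $u_1, \dots, u_m, v_1, \dots, v_m$ be the standard basis of $\Q^{2m}$. Writing $\spn{\,\cdot\,}$ for the linear span, consider
\begin{align*}
a &= \spn{u_1, \dots, u_m},\\
b &= \spn{u_1 + 3v_1,\ u_2 + v_2,\ \dots,\ u_m + v_m},\\
c &= \spn{u_1 + 2v_2,\ \dots,\ u_{m-1} + 2v_m,\ u_m + 2v_1}.
\end{align*}
These subspaces generate an eight-element subalgebra of $\Lat(\Q^{2m})$, isomorphic to $\MO_3$. We prove that every homomorphism from $\Lat(\Q^{2m})$ to an orthomodular lattice is determined by its values at $a$, $b$, and $c$ (see Theorem~\ref{Thm:main}). Hence every quasivariety $\K$ with $\Lat(\Q^6) \in \K \subseteq \OML$ has a nonsurjective epimorphism (see Corollary~\ref{Cor:interval}).

On the logical side, we obtain a formula in four variables that, in orthomodular logic, defines one variable implicitly but not explicitly from the other three (see Theorem~\ref{Thm:Beth}). We also show that this logic lacks deductive interpolation, and that amalgamation in $\OML$ fails over the smallest non-Boolean algebra (see Theorem~\ref{Thm:interpolation}).

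\subsubsection*{Related work}
Bruns and Harding proved that ortholattices have the strong amalgamation property, that $\OML$ lacks the amalgamation property, and that orthomodular lattices can be strongly amalgamated over Boolean subalgebras \cite{BHamal}. By the last result, the inclusion of a proper Boolean subalgebra is never an epimorphism in $\OML$. In \cite{BHepi} they gave a criterion for the surjectivity of epimorphisms, and applied it to varieties generated by orthomodular lattices of bounded height or by horizontal sums of Boolean algebras. For modular lattices without orthocomplementation, nonsurjective epimorphisms were found by Freese \cite{Fre79}.

The semigroup of Sasaki projections goes back to Foulis \cite{Fou60}. The work closest to ours in technique is Higuchi's recent preprint on the completion problem \cite{Hig26}, which also uses graphs of matrices and transports words in Sasaki projections along homomorphisms. That argument concerns the orbit of one element, whereas ours depends on identities between words that hold on the whole codomain. The chains of points on a sphere in Section~\ref{Sec:factorization} are reminiscent of the geometric lemma of Piron used in elementary proofs of Gleason's theorem (see \cite{CKM85}).

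\subsection*{Dominions}

In the modular case we obtain a complete description, analogous to that of \cite{CKM26}. For all $n \geq 4$ and $\A \leq \Lat(\Q^n)$, we show that
\[
\mathsf{d}_\MOL(\A, \Lat(\Q^n)) = \{ U : P_U \text{ lies in the $\Q$-algebra generated by } \{P_V : V \in A\} \}
\]
(see Theorem~\ref{Thm:dominions}). In particular, $\MOL$ has a nonsurjective epimorphism already in dimension four.

\section{Orthomodular lattices}

\subsection{Sasaki projections}

Throughout, homomorphisms and subalgebras refer to the language $\{\land, \lor, {}', 0, 1\}$, unless stated otherwise.

\begin{Definition}
An \emph{ortholattice} is a bounded lattice with an order reversing involution $x \mapsto x'$ such that $x'$ is a complement of $x$. It is \emph{orthomodular} when $x \leq y$ implies $y = x \lor (x' \land y)$. We write $x \perp y$ for $x \leq y'$.
\end{Definition}

Every modular ortholattice is orthomodular. We denote by $\MO_k$ the modular ortholattice consisting of $0$, $1$, and $2k$ pairwise incomparable elements $x_1, x_1', \dots, x_k, x_k'$.

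\begin{Definition}
Let $\CC \in \OML$ and $z \in C$. The \emph{Sasaki projection} onto $z$ is the map $\varphi_z \colon C \to C$ given by $\varphi_z(x) = z \land (x \lor z')$.
\end{Definition}

\begin{Proposition}\label{Prop:Sasaki}
Let $\CC \in \OML$ and $x, y, z \in C$. Then
\begin{enumerate}[\normalfont (i)]
\item $\varphi_z(x) \leq z$, and $\varphi_z(x) = x$ whenever $x \leq z$;
\item $\varphi_z(x) \perp y$ if and only if $x \perp \varphi_z(y)$;
\item $\varphi_z(0) = 0$ and $\varphi_z(x \lor y) = \varphi_z(x) \lor \varphi_z(y)$;
\item $x \lor \varphi_z(x) = x \lor \varphi_{z'}(x) = \varphi_z(x) \lor \varphi_{z'}(x)$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Conditions (i)--(iii) are classical (see \cite{Fou60,Kal83}). Condition (iv) involves two variables, and the free orthomodular lattice on two generators is $\MO_2 \times \bm{2}^4$ (see \cite{Kal83}). So it suffices to check (iv) in $\MO_2$. If $x$ and $z$ lie in a Boolean subalgebra, all three expressions equal $x$. Otherwise $\varphi_z(x) = z$ and $\varphi_{z'}(x) = z'$, and all three equal $1$.
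\end{proof}

\subsection{Subspace lattices}

By a \emph{space} we mean a finite-dimensional vector space $W$ over $\Q$ with a positive definite symmetric bilinear form $v \cdot w$. The space $\Q^n$ carries the standard form. The subspaces of $W$ form a modular ortholattice $\Lat(W)$ under intersection, sum, and $U \mapsto U^\perp$. For all subspaces $U$ and $S$ we have
\begin{equation}\label{Eq:projection}
\varphi_U(S) = U \cap (S + U^\perp) = P_U[S].
\end{equation}

The next fact is the classical arithmetic of von Staudt. We give the proof because its formulas are needed again in Section~\ref{Sec:dominions}.

\begin{Proposition}\label{Prop:frame}
Let $z_1, \dots, z_n$ be a basis of a space $W$, with $n \geq 3$. Then $\Lat(W)$ is generated as a lattice by the lines $\spn{z_i}$ for $i \leq n$ and $\spn{z_i - z_{i+1}}$ for $i < n$.
\end{Proposition}

\begin{proof}
For distinct $i, j, k$ and $s, t \in \Q$, comparing coefficients gives
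\begin{align}
\spn{z_i - st z_k} &= (\spn{z_i - s z_j} + \spn{z_j - t z_k}) \cap (\spn{z_i} + \spn{z_k}),\label{Eq:mult}\\
\spn{z_1 - s z_2 - z_3} &= (\spn{z_1 - s z_2} + \spn{z_3}) \cap (\spn{z_1 - z_3} + \spn{z_2}),\label{Eq:add1}\\
\spn{z_1 - (s+t) z_2} &= (\spn{z_1 - s z_2 - z_3} + \spn{z_3 - t z_2}) \cap (\spn{z_1} + \spn{z_2}),\label{Eq:add2}\\
\spn{z_2 + z_3} &= (\spn{z_1 - z_2 - z_3} + \spn{z_1}) \cap (\spn{z_2} + \spn{z_3}).\label{Eq:neg}
\end{align}
Let $D$ be the sublattice generated by the given lines. For $i \neq j$ let $F_{ij} = \{ s \in \Q : \spn{z_i - s z_j} \in D \}$. By \eqref{Eq:mult} every $F_{ij}$ contains $1$, and hence $F_{ij} \subseteq F_{ik}$ and $F_{jk} \subseteq F_{ik}$ for distinct $i,j,k$. As $n \geq 3$, all the $F_{ij}$ coincide with a single set $F$.

This set is closed under products by \eqref{Eq:mult} and under sums by \eqref{Eq:add1} and \eqref{Eq:add2}. It contains $-1$ by \eqref{Eq:neg}. It is closed under inverses of nonzero elements because $\spn{z_1 - s z_2} = \spn{z_2 - s^{-1}z_1}$. Therefore, $F = \Q$. Lastly, every line has the form
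\[
\Big\langle z_i + \sum_{j \neq i} s_j z_j \Big\rangle = \bigcap_{j \neq i} \big( \spn{z_i + s_j z_j} + \spn{z_k : k \neq i, j} \big)
\]
and so belongs to $D$. It follows that $D$ contains every subspace.
\end{proof}

\section{Sasaki words}

This section provides a rewriting rule for products of projections that is sound in all orthomodular lattices.

\begin{Definition}
A \emph{word} over a space $W$ is a finite, possibly empty, sequence $X = U_1 \cdots U_k$ of subspaces of $W$, called its \emph{letters}. Given a homomorphism $h \colon \Lat(W) \to \CC$ with $\CC \in \OML$, we associate with $X$ the maps
\[
P_X = P_{U_1} \circ \dots \circ P_{U_k} \colon W \to W \quad \text{and} \quad X^h = \varphi_{h(U_1)} \circ \dots \circ \varphi_{h(U_k)} \colon C \to C.
\]
\end{Definition}

Juxtaposition of subspaces and words always denotes concatenation. By Proposition~\ref{Prop:Sasaki}(iii), the map $X^h$ preserves $0$, binary joins, and the order. Notice that it is defined on the whole of $C$, and not only on the image of $h$.

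\begin{Definition}
Let $\equiv$ be the least equivalence relation on the words over $W$ such that, for all words $X, Y$ and subspaces $U$,
\[
P_{XUY} = P_{XY} \quad \text{implies} \quad XUY \equiv XY.
\]
\end{Definition}

Thus a single letter may be inserted or deleted whenever this does not change the linear map. Such a step remains admissible inside any longer word, so $\equiv$ is compatible with concatenation.

\begin{Proposition}\label{Prop:sound}
Let $h \colon \Lat(W) \to \CC$ be a homomorphism with $\CC \in \OML$, and let $X, Y$ be words over $W$. Then
\begin{enumerate}[\normalfont (i)]
\item $X^h(h(S)) = h(P_X[S])$ for every subspace $S$ of $W$;
\item $X \equiv Y$ implies $X^h = Y^h$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Condition (i) follows from \eqref{Eq:projection}, as $\varphi_z(x)$ is a term in $z$ and $x$.

For (ii) it suffices to show that $P_{XUY} = P_{XY}$ implies $(XUY)^h = (XY)^h$. The assumption gives $P_{XU^\perp Y} = P_{XY} - P_{XUY} = 0$. By (i), applied to $S = W$, the order preserving map $(XU^\perp Y)^h$ sends $1$ to $0$. Hence it is constantly $0$. Now let $x \in C$, $y = Y^h(x)$, and $z = h(U)$. By Proposition~\ref{Prop:Sasaki}(iv),
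\[
y \lor \varphi_{z'}(y) = \varphi_z(y) \lor \varphi_{z'}(y).
\]
Apply $X^h$ to both sides. Since $X^h(\varphi_{z'}(y)) = (XU^\perp Y)^h(x) = 0$, we obtain $X^h(y) = X^h(\varphi_z(y))$, that is, $(XY)^h(x) = (XUY)^h(x)$.
\end{proof}

We need two derived rules. Say that two subspaces \emph{commute} when their orthogonal projections do.

\begin{Proposition}\label{Prop:commute}
If $U$ and $V$ commute, then $UV \equiv (U \cap V) \equiv VU$. In particular, $UU \equiv U$.
\end{Proposition}

\begin{proof}
Let $S = U \cap V$. The words $UV$, $USV$, $SV$, and $S$ all have linear map $P_S$, and each is obtained from the previous one by inserting or deleting a letter. Hence $UV \equiv S$, and $VU \equiv S$ by symmetry.
\end{proof}

\begin{Proposition}\label{Prop:padding}
Let $\iota \colon E \to W$ be a linear isometric embedding of spaces and $S$ a subspace of $W$ orthogonal to $\iota[E]$. For a word $X$ over $E$, let $X^\sharp$ be obtained by replacing each letter $U$ with $U^\sharp = \iota[U] + S$. If $X$ and $Y$ are nonempty and $X \equiv Y$, then $X^\sharp \equiv Y^\sharp$.
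\end{Proposition}

\begin{proof}
Let $Z$ be any word over $E$, possibly empty. The linear map of $E^\sharp Z^\sharp$ acts as $\iota P_Z \iota^{-1}$ on $\iota[E]$, as the identity on $S$, and as zero on $(\iota[E] + S)^\perp$. So it depends only on $P_Z$. Consequently, every admissible insertion or deletion in $Z$ induces one in $E^\sharp Z^\sharp$. This yields $E^\sharp X^\sharp \equiv E^\sharp Y^\sharp$. As $X$ and $Y$ are nonempty, the initial letter $E^\sharp$ can be removed from both sides by Proposition~\ref{Prop:commute}.
\end{proof}

\section{A factorization}\label{Sec:factorization}

We begin by fixing notation for the rest of the paper.

\begin{Definition}\label{Def:abc}
Let $m \geq 2$ and let $u_1, \dots, u_m, v_1, \dots, v_m$ be the standard basis of $\Q^{2m}$, with $v_{m+1} = v_1$. For nonzero $t_1, \dots, t_m \in \Q$ let
\[
\gr(t_1, \dots, t_m) = \spn{u_1 + t_1v_1, \dots, u_m + t_mv_m}.
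\]
Moreover, let $\ell_i = \spn{u_i}$ and
\begin{align*}
a &= \spn{u_1, \dots, u_m}, & b &= \gr(3, 1, \dots, 1),\\
c &= \spn{u_i + 2v_{i+1} : i \leq m}, & b_0 &= \gr(1, 1, \dots, 1).
\end{align*}
When $m \geq 3$, we also let $d = \spn{u_1 + 2v_2 + 2v_3,\ u_2, \dots, u_m}$.
\end{Definition}

Observe that $\gr(t_1, \dots, t_m)^\perp = \gr(-1/t_1, \dots, -1/t_m)$. The linear maps of the words $aba$, $ab^\perp a$, and $ada$ vanish on $a^\perp$. On $a$ they are given, respectively, by the matrices
\begin{equation}\label{Eq:matrices}
\mathrm{diag}\big(\tfrac1{10}, \tfrac12, \dots, \tfrac12\big), \qquad \mathrm{diag}\big(\tfrac9{10}, \tfrac12, \dots, \tfrac12\big), \qquad \mathrm{diag}\big(\tfrac19, 1, \dots, 1\big).
\end{equation}
The first is the product of the other two. In this section we derive this factorization from the rewriting rule.

\begin{Theorem}\label{Thm:factorization}
For every $m \geq 3$ we have
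\[
aba \equiv (ada)(ab^\perp a) \quad \text{and} \quad a b_0 a \equiv a b_0^\perp a.
\]
\end{Theorem}

The proof reduces to a computation with lines in dimension four. Let $E = \spn{e} \oplus \Q^3$, where $e$ is a unit vector orthogonal to $\Q^3$. With each $p \in \Q^3$ we associate the three-letter word
\[
\tau(p) = \spn{e}\, \spn{e + p}\, \spn{e}.
\]

\begin{Definition}
A triple $(p, q, r)$ of nonzero vectors of $\Q^3$ is \emph{balanced} when its members are pairwise orthogonal and $r \cdot r = (p \cdot p)(q \cdot q)$.
\end{Definition}

\begin{Proposition}\label{Prop:balanced}
If $(p,q,r)$ is balanced, then
\[
\tau(p + q + r) \equiv \tau(p)\tau(q) \equiv \tau(p + q - r).
\]
\end{Proposition}

\begin{proof}
Since $(p,q,-r)$ is also balanced, it suffices to prove the first equivalence. Endow $\spn{e,p} \otimes \spn{e,q}$ with the product form. As the triple is balanced, the assignment
\[
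e \otimes e \mapsto e, \qquad p \otimes e \mapsto p, \qquad e \otimes q \mapsto q, \qquad p \otimes q \mapsto r
\]
extends to an isometry onto $E$. Consider the planes
\[
U_0 = \spn{e, q}, \quad U_1 = \spn{e + p, q + r}, \quad V_0 = \spn{e, p}, \quad V_1 = \spn{e + q, p + r}.
\]
Under this isometry, their projections correspond to $P_{\spn{e}} \otimes I$, $P_{\spn{e+p}} \otimes I$, $I \otimes P_{\spn{e}}$, and $I \otimes P_{\spn{e+q}}$. Hence each $U_i$ commutes with each $V_j$, and
\begin{align*}
U_0 \cap V_0 &= \spn{e}, & U_1 \cap V_0 &= \spn{e + p},\\
U_0 \cap V_1 &= \spn{e + q}, & U_1 \cap V_1 &= \spn{e + p + q + r}.
\end{align*}
Proposition~\ref{Prop:commute} allows us to split each of these lines into two letters, to move the $U_i$ past the $V_j$, and to merge adjacent equal letters. Therefore,
\begin{align*}
\tau(p)\tau(q) &\equiv (U_0V_0)(U_1V_0)(U_0V_0)(U_0V_0)(U_0V_1)(U_0V_0)\\
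&\equiv (U_0U_1U_0)(V_0V_1V_0)\\
&\equiv (U_0V_0)(U_1V_1)(U_0V_0) \equiv \tau(p + q + r). \qedhere
\end{align*}
\end{proof}

Witt's theorem states that every isometry between two subspaces of a space extends to an isometry of the whole space (see, e.g., \cite[Chap.~XV, \S10]{Lang}). We use it as follows.

\begin{Corollary}\label{Cor:moves}
Let $v, w \in \Q^3$ with $v \cdot v = w \cdot w$. If the pair $(v \cdot v,\ v \cdot w)$ is one of $(1, \frac23)$, $(9, 0)$, and $(9, 1)$, then $\tau(v) \equiv \tau(w)$.
\end{Corollary}

\begin{proof}
Each row of the following table begins with a balanced triple.
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{ccc|cc}
p & q & r & p+q+r & p+q-r\\ \hline
(\frac12, \frac12, 0) & (\frac13, -\frac13, \frac13) & (\frac16, -\frac16, -\frac13) & (1,0,0) & (\frac23, \frac13, \frac23)\\
(1,1,1) & (1, -\frac12, -\frac12) & (0, \frac32, -\frac32) & (2,2,-1) & (2,-1,2)\\
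(1,0,0) & (0,2,0) & (0,0,2) & (1,2,2) & (1,2,-2)
\end{array}
\]
By assumption, the last two vectors of some row have the same Gram matrix as $v, w$. By Witt's theorem there is an isometry $O$ of $\Q^3$ sending them to $v$ and $w$. Then $(Op, Oq, Or)$ is balanced, $v = Op + Oq + Or$, and $w = Op + Oq - Or$. So Proposition~\ref{Prop:balanced} applies.
\end{proof}

\begin{Proposition}\label{Prop:lines}
We have
\[
\tau(1,0,0) \equiv \tau(-1,0,0) \quad \text{and} \quad \tau(3,0,0) \equiv \tau(0,2,2)\,\tau(-\tfrac13,0,0).
\]
\end{Proposition}

\begin{proof}
The vectors
\[
(1,0,0), \quad (\tfrac23, \tfrac23, \tfrac13), \quad (0,1,0), \quad (-\tfrac23, \tfrac23, \tfrac13), \quad (-1,0,0)
\]
have length $1$, and consecutive ones have inner product $\frac23$. The first equivalence therefore follows from Corollary~\ref{Cor:moves}. Similarly, the vectors
\[
(3,0,0), \quad (0,3,0), \quad (-3,0,0), \quad (-\tfrac13, \tfrac83, \tfrac43)
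\]
have squared length $9$, and the inner products of consecutive ones are $0$, $0$, and $1$. Hence $\tau(3,0,0) \equiv \tau(-\frac13, \frac83, \frac43)$. The last vector is the sum of the balanced triple
\[
p = (0,2,2), \qquad q = (-\tfrac13, 0, 0), \qquad r = (0, \tfrac23, -\tfrac23).
\]
Thus the second equivalence follows from Proposition~\ref{Prop:balanced}.
\end{proof}

It remains to transfer these equivalences to $\Q^{2m}$, one coordinate at a time.

\begin{proof}[Proof of Theorem~\ref{Thm:factorization}]
For $i \leq m$ let $S_i = \spn{u_j : j \neq i}$. For $w \in a^\perp$ consider the three-letter word
\[
T_i(w) = a\, (\spn{u_i + w} + S_i)\, a.
\]

\begin{Claim}\label{Claim:split}
We have $a\, \gr(t_1, \dots, t_m)\, a \equiv T_1(t_1v_1) \cdots T_m(t_mv_m)$.
\end{Claim}

\begin{proof}[Proof of the Claim]
Consider the hyperplanes
\[
H_i = \spn{u_i} + \spn{u_i, v_i}^\perp \quad \text{and} \quad K_i = \spn{u_i + t_iv_i} + \spn{u_i, v_i}^\perp.
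\]
Hyperplanes with different indices commute, because the planes $\spn{u_i,v_i}$ are pairwise orthogonal. Moreover,
\[
a = \bigcap_j H_j, \qquad \gr(t_1, \dots, t_m) = \bigcap_j K_j, \qquad \spn{u_i + t_iv_i} + S_i = K_i \cap \bigcap_{j \neq i} H_j.
\]
Using Proposition~\ref{Prop:commute}, replace each letter in the statement by the corresponding word of hyperplanes. Then group the hyperplanes by index, without changing the order of those with the same index, and merge adjacent equal letters. Both sides become $(H_1K_1H_1) \cdots (H_mK_mH_m)$.
\end{proof}

Fix $i \leq m$. Since $m \geq 3$, we can choose $j, k \leq m$ such that $i, j, k$ are distinct. For $i = 1$ we take $j = 2$ and $k = 3$. Let $\iota \colon E \to \Q^{2m}$ be the isometric embedding sending $e$ to $u_i$ and the standard basis of $\Q^3$ to $v_i, v_j, v_k$. Its image is orthogonal to $S_i$. In the notation of Proposition~\ref{Prop:padding} with $S = S_i$, we have $\tau(p)^\sharp = T_i(\iota(p))$ for all $p \in \Q^3$. Therefore, Propositions~\ref{Prop:padding} and \ref{Prop:lines} yield
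\begin{align}
T_i(v_i) &\equiv T_i(-v_i) \quad \text{for every } i \leq m,\label{Eq:T1}\\
T_1(3v_1) &\equiv T_1(2v_2 + 2v_3)\, T_1(-\tfrac13 v_1).\label{Eq:T2}
\end{align}
Notice that $T_1(2v_2 + 2v_3) = ada$ and $b^\perp = \gr(-\frac13, -1, \dots, -1)$. By Claim~\ref{Claim:split}, \eqref{Eq:T1}, and \eqref{Eq:T2},
\begin{align*}
aba &\equiv T_1(3v_1)\, T_2(v_2) \cdots T_m(v_m)\\
&\equiv (ada)\, T_1(-\tfrac13 v_1)\, T_2(-v_2) \cdots T_m(-v_m) \equiv (ada)(ab^\perp a).
\end{align*}
Since $b_0^\perp = \gr(-1, \dots, -1)$, the equivalence $ab_0a \equiv ab_0^\perp a$ follows in the same way from Claim~\ref{Claim:split} and \eqref{Eq:T1}.
\end{proof}

\section{The main result}

For $m \geq 2$, let $\A_m$ be the subalgebra of $\Lat(\Q^{2m})$ generated by the subspaces $a$, $b$, and $c$ of Definition~\ref{Def:abc}. Our main theorem reads as follows.

\begin{Theorem}\label{Thm:main}
Let $m \geq 3$. Then $\A_m \cong \MO_3$, and the inclusion of $\A_m$ into $\Lat(\Q^{2m})$ is a nonsurjective epimorphism in $\OML$.
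\end{Theorem}

An epimorphism remains one in every subcategory containing it. Hence we obtain the following.

\begin{Corollary}\label{Cor:interval}
Let $\K \subseteq \OML$ be closed under subalgebras and contain $\Lat(\Q^6)$. Then $\K$ has a nonsurjective epimorphism with finite domain. This applies to $\OML$, to $\MOL$, and to every subvariety of $\OML$ that contains the lattice of closed subspaces of a real or complex Hilbert space of dimension at least six.
\end{Corollary}

\begin{proof}
Only the last case requires comment. Let $\mathbb{F}$ be the scalar field and $U$ a six-dimensional subspace of the Hilbert space. The closed subspaces that are contained in $U$ or contain $U^\perp$ form a subalgebra, and $V \mapsto V \cap U$ maps it homomorphically onto the subspace ortholattice of $U \cong \mathbb{F}^6$. Extension of scalars embeds $\Lat(\Q^6)$ into the latter.
\end{proof}

We split the proof of Theorem~\ref{Thm:main} into two propositions. The first is linear algebra.

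\begin{Proposition}\label{Prop:generation}
Let $m \geq 2$. Then $\A_m \cong \MO_3$, and $\Lat(\Q^{2m})$ is generated by $a$, $b$, $c$, and $\ell_1$.
\end{Proposition}

\begin{proof}
Represent linear maps $a \to a^\perp$ by matrices with respect to the bases $(u_i)$ and $(v_i)$. Let $J$ be the matrix of $u_i \mapsto v_{i+1}$ and $D = \mathrm{diag}(3,1,\dots,1)$. Then $b$, $b^\perp$, $c$, and $c^\perp$ are the graphs of $D$, $-D^{-1}$, $2J$, and $-\frac12 J$. These matrices are invertible, so their graphs meet $a$ and $a^\perp$ trivially.

For a diagonal matrix $M$ we have $\det(M - \lambda J) = \det M - \lambda^m$. This is nonzero when $\lvert \det M \rvert \in \{3, \frac13\}$ and $\lvert \lambda \rvert \in \{2, \frac12\}$. Hence each of $b, b^\perp$ meets each of $c, c^\perp$ trivially. Thus any two of the $m$-dimensional subspaces $a, a^\perp, b, b^\perp, c, c^\perp$ are complementary, and $\A_m \cong \MO_3$.

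Next, consider the word $Z = a\,b\,a^\perp c$. For $i < m$, the projections onto $c$, $a^\perp$, $b$, and $a$ act successively as
\[
u_i \mapsto \tfrac15(u_i + 2v_{i+1}) \mapsto \tfrac25 v_{i+1} \mapsto \tfrac15(u_{i+1} + v_{i+1}) \mapsto \tfrac15 u_{i+1}.
\]
In other words,
\begin{equation}\label{Eq:shift}
P_Z(u_i) = \tfrac15 u_{i+1} \quad \text{for every } i < m.
\end{equation}
Let $\B$ be the subalgebra generated by $a, b, c, \ell_1$. By \eqref{Eq:projection} and \eqref{Eq:shift} it contains every $\ell_i$. It therefore contains the lines $P_b[\ell_i] = \spn{u_i + t_iv_i}$, where $t_1 = 3$ and $t_i = 1$ for $i > 1$. It also contains their projections $\spn{v_i}$ to $a^\perp$, and the lines $P_c[\ell_i] = \spn{u_i + 2v_{i+1}}$.

So, for any two consecutive vectors in the list $v_1, u_1, v_2, u_2, \dots, v_m, u_m$, the algebra $\B$ contains a line spanned by a combination of them with both coefficients nonzero. Rescaling these vectors one after another, we obtain a basis $z_1, \dots, z_{2m}$ such that $\B$ contains all $\spn{z_i}$ and $\spn{z_i - z_{i+1}}$. By Proposition~\ref{Prop:frame} we conclude that $\B = \Lat(\Q^{2m})$.
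\end{proof}

By \eqref{Eq:matrices}, the line $\ell_1$ is the eigenspace of $P_aP_bP_a$ for the eigenvalue $\frac1{10}$. The second proposition says that it is implicitly determined by $a$, $b$, and $c$.

\begin{Proposition}\label{Prop:eigenline}
For every $m \geq 3$ we have $\ell_1 \in \mathsf{d}_\OML(\A_m, \Lat(\Q^{2m}))$.
\end{Proposition}

\begin{proof}
Let $f, g \colon \Lat(\Q^{2m}) \to \CC$ be homomorphisms that agree on $A_m$, where $\CC \in \OML$. If all the letters of a word $X$ belong to $A_m$, then $X^f = X^g$. For such a word and every subspace $S$, Proposition~\ref{Prop:sound}(i) gives
\begin{equation}\label{Eq:both}
X^f(f(S)) = f(P_X[S]) \quad \text{and} \quad X^f(g(S)) = g(P_X[S]).
\end{equation}
Although $d \notin A_m$, the factorization of the previous section extends the second equality to the word $ada$. Put $\Delta = P_{ada}$.

\begin{Claim}\label{Claim:transfer}
For every subspace $S$ of $a$ we have $(ada)^f(g(S)) = g(\Delta[S])$.
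\end{Claim}

\begin{proof}[Proof of the Claim]
By \eqref{Eq:matrices} the map $P_{ab^\perp a}$ is invertible on $a$. So $S = P_{ab^\perp a}[S_0]$ for some $S_0 \subseteq a$, and then $P_{aba}[S_0] = \Delta[S]$. We obtain
\[
(ada)^f(g(S)) = (ada)^f\big((ab^\perp a)^f(g(S_0))\big) = (aba)^f(g(S_0)) = g(\Delta[S]).
\]
Here the first and last equalities hold by \eqref{Eq:both}, and the middle one by Theorem~\ref{Thm:factorization} and Proposition~\ref{Prop:sound}(ii).
\end{proof}

Now consider the join preserving map $\nu = (a d^\perp a)^f$. By \eqref{Eq:matrices} we have $P_{ad^\perp a} = P_a - \Delta = \frac89 P_{\ell_1}$. Hence Proposition~\ref{Prop:sound}(i) yields
\begin{equation}\label{Eq:nu}
\nu(1) = f(\ell_1) \quad \text{and} \quad \nu(f(\ell_2)) = 0.
\end{equation}
Let $H = \spn{u_2, \dots, u_m}$.

\begin{Claim}\label{Claim:inequalities}
The following inequalities hold:
\begin{enumerate}[\normalfont (i)]
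\item $\nu(g(S)) \leq g(S)$ for every subspace $S$ of $H$;
\item $g(\ell_2) \leq g(\spn{u_2 + u_3}) \lor f(\ell_2)$.
\end{enumerate}
\end{Claim}

\begin{proof}[Proof of the Claim]
Let $S$ be a subspace of $a$ and $x = g(S)$. Then $x \leq g(a) = f(a)$, whence $\varphi_{f(a)}(x) = x$. By Proposition~\ref{Prop:Sasaki}(iv) we have $x \lor \varphi_{f(d)'}(x) = x \lor \varphi_{f(d)}(x)$. Applying $\varphi_{f(a)}$ gives $x \lor \nu(x) = x \lor (ada)^f(x)$. By Claim~\ref{Claim:transfer}, this amounts to
\begin{equation}\label{Eq:key}
g(S) \lor \nu(g(S)) = g(S + \Delta[S]).
\end{equation}
As $\Delta$ is the identity on $H$, condition (i) follows.

For (ii), take $S = \spn{u_1 + u_2}$. Then $S + \Delta[S] = \spn{u_1 + u_2, \frac19 u_1 + u_2}$ contains $\ell_1$. Moreover, $\nu(g(S)) \leq \nu(1) = f(\ell_1)$. So \eqref{Eq:key} implies
\[
g(\ell_1) \leq g(\spn{u_1 + u_2}) \lor f(\ell_1).
\]
Apply the join preserving map $Z^f$ to this inequality, where $Z = a\,b\,a^\perp c$. In view of \eqref{Eq:both}, \eqref{Eq:shift}, and $m \geq 3$, the result is (ii).
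\end{proof}

\begin{Claim}\label{Claim:zero}
We have $\nu(g(H)) = 0$.
\end{Claim}

\begin{proof}[Proof of the Claim]
Apply $\nu$ to Claim~\ref{Claim:inequalities}(ii). Using \eqref{Eq:nu} and Claim~\ref{Claim:inequalities}(i), we get
\[
\nu(g(\ell_2)) \leq \nu(g(\spn{u_2 + u_3})) \leq g(\spn{u_2 + u_3}).
\]
Claim~\ref{Claim:inequalities}(i) also gives $\nu(g(\ell_2)) \leq g(\ell_2)$. Since $\ell_2 \cap \spn{u_2 + u_3} = 0$, it follows that $\nu(g(\ell_2)) = 0$.

Next, let $3 \leq j \leq m$. From $\ell_j \subseteq \ell_2 + \spn{u_2 + u_j}$ we obtain
\[
\nu(g(\ell_j)) \leq \nu(g(\ell_2)) \lor \nu(g(\spn{u_2 + u_j})) \leq g(\spn{u_2 + u_j}).
\]
Together with $\nu(g(\ell_j)) \leq g(\ell_j)$, this gives $\nu(g(\ell_j)) = 0$. As $H = \ell_2 + \dots + \ell_m$ and both $g$ and $\nu$ preserve joins, the claim follows.
\end{proof}

The word $ad^\perp a$ is a palindrome. So, by Proposition~\ref{Prop:Sasaki}(ii), we have $\nu(x) \perp y$ if and only if $x \perp \nu(y)$. Claim~\ref{Claim:zero} says that $\nu(g(H)) \perp 1$. Hence $g(H) \perp \nu(1) = f(\ell_1)$. Since also $f(\ell_1) \leq f(a) = g(a)$, we obtain
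\[
f(\ell_1) \leq g(a) \land g(H)' = g(a \cap H^\perp) = g(\ell_1).
\]
The hypotheses on $f$ and $g$ are symmetric, so $f(\ell_1) = g(\ell_1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:main}]
The dominion $\mathsf{d}_\OML(\A_m, \Lat(\Q^{2m}))$ is the universe of a subalgebra containing $a$, $b$, and $c$. It contains $\ell_1$ by Proposition~\ref{Prop:eigenline}, so it is the whole of $\Lat(\Q^{2m})$ by Proposition~\ref{Prop:generation}. The latter proposition also gives $\A_m \cong \MO_3$. As $\Lat(\Q^{2m})$ is infinite, the inclusion is not surjective.
\end{proof}

\section{Definability and interpolation}

Let $\K \subseteq \OML$ and let $\Gamma \cup \{t\}$ be a set of terms. We write $\Gamma \vdash_\K t$ when every assignment into a member of $\K$ that gives value $1$ to all the terms in $\Gamma$ also gives value $1$ to $t$. By \emph{orthomodular logic} we mean $\vdash_\OML$. We abbreviate $(x \land y) \lor (x' \land y')$ as $x \leftrightarrow y$. In an orthomodular lattice, $x \leftrightarrow y = 1$ if and only if $x = y$ (see \cite{Kal83}).

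The \emph{Beth property} requires that whatever is defined implicitly be defined explicitly. Its connection with epimorphisms is well known (see \cite{BH06}). Since the codomain of our epimorphism is generated over the domain by one element, the property fails for a single formula and a single defined variable.

\begin{Theorem}\label{Thm:Beth}
There is a term $\sigma(\vec{x}, y)$, where $\vec{x} = (x_1, x_2, x_3)$, such that for every class $\K$ with $\Lat(\Q^6) \in \K \subseteq \OML$,
\begin{enumerate}[\normalfont (i)]
\item $\sigma(\vec{x}, y), \sigma(\vec{x}, z) \vdash_\K y \leftrightarrow z$;
\item there is no term $t(\vec{x})$ such that $\sigma(\vec{x}, y) \vdash_\K y \leftrightarrow t(\vec{x})$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Take $m = 3$, and let $\Gamma(\vec{x}, y)$ be the set of all terms that have value $1$ at $(a, b, c, \ell_1)$. Suppose that all the terms in $\Gamma$ have value $1$ at a tuple $(\vec{p}, q)$ of some $\CC \in \OML$. Then $(\vec{p}, q)$ satisfies every equation satisfied by $(a,b,c,\ell_1)$. By Proposition~\ref{Prop:generation}, there is therefore a homomorphism $\Lat(\Q^6) \to \CC$ sending $(a,b,c,\ell_1)$ to $(\vec{p}, q)$. Hence Theorem~\ref{Thm:main} implies
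\[
\Gamma(\vec{x}, y) \cup \Gamma(\vec{x}, z) \vdash_\OML y \leftrightarrow z.
\]
By compactness, $\Gamma$ can be replaced here by a finite subset. Its meet $\sigma$ satisfies (i). A term as in (ii) would give $\ell_1 = t(a,b,c) \in A_3$. This is impossible, since the members of $A_3$ have dimension $0$, $3$, or $6$.
\end{proof}

In the terminology of \cite{CKM25}, the equation $\sigma \approx 1$ defines a ternary implicit operation of $\OML$ that is not interpolated by any family of terms.

We say that $\vdash_\K$ has \emph{deductive interpolation} when the following holds: if $\Gamma \vdash_\K t$, then there is a set of terms $\Theta$ in the variables common to $\Gamma$ and $t$ such that $\Gamma \vdash_\K s$ for all $s \in \Theta$ and $\Theta \vdash_\K t$. The second equivalence of Theorem~\ref{Thm:factorization} has the following consequence.

\begin{Theorem}\label{Thm:interpolation}
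Let $\K$ be a class with $\Lat(\Q^6) \in \K \subseteq \OML$. Then
\begin{enumerate}[\normalfont (i)]
\item there are embeddings $j_0, j_1 \colon \MO_2 \to \Lat(\Q^6)$ such that no embeddings $h_0, h_1$ of $\Lat(\Q^6)$ into a common orthomodular lattice satisfy $h_0 \circ j_0 = h_1 \circ j_1$;
\item $\vdash_\K$ lacks deductive interpolation.
\end{enumerate}
\end{Theorem}

\begin{proof}
Take $m = 3$. Each of the pairs $(a, b_0)$ and $(a, b)$ generates a copy of $\MO_2$. Let $j_0$ and $j_1$ send the two generators of $\MO_2$ to $(a, b_0)$ and $(a, b)$, respectively. Consider the term
\[
\varepsilon(x_1, x_2, z) = \varphi_{x_1}\varphi_{x_2}\varphi_{x_1}(z) \leftrightarrow \varphi_{x_1}\varphi_{x_2'}\varphi_{x_1}(z).
\]
By Theorem~\ref{Thm:factorization} and Proposition~\ref{Prop:sound}(ii), for every homomorphism $h \colon \Lat(\Q^6) \to \CC$ with $\CC \in \OML$,
\begin{equation}\label{Eq:forced}
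\varepsilon(h(a), h(b_0), x) = 1 \quad \text{for every } x \in C.
\end{equation}
On the other hand, let $S = \spn{u_1 + u_2}$. By \eqref{Eq:matrices} we have $P_{aba}[S] = \spn{u_1 + 5u_2}$ and $P_{ab^\perp a}[S] = \spn{9u_1 + 5u_2}$. Thus
\begin{equation}\label{Eq:fails}
\varepsilon(a, b, S) \neq 1.
\end{equation}

(i): If $h_0 \circ j_0 = h_1 \circ j_1$, then \eqref{Eq:forced} gives $h_1(\varepsilon(a,b,S)) = \varepsilon(h_0(a), h_0(b_0), h_1(S)) = 1$. By \eqref{Eq:fails}, the map $h_1$ is not injective.

(ii): Let $\Gamma(x_1, x_2, y_1, y_2, y_3)$ be the set of all terms that have value $1$ at the generating tuple $(a, b_0, b, c, \ell_1)$. As in the previous proof, every tuple of an orthomodular lattice at which these terms have value $1$ is the image of this tuple under a homomorphism. So $\Gamma \vdash_\OML \varepsilon$ by \eqref{Eq:forced}. By compactness there is a finite $\Gamma_0 \subseteq \Gamma$ with $\Gamma_0 \vdash_\OML \varepsilon$, and hence $\Gamma_0 \vdash_\K \varepsilon$.

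Suppose that $\Theta(x_1, x_2)$ is an interpolant. Its members have value $1$ at $(a, b_0)$. As $j_0$ and $j_1$ are embeddings, they also have value $1$ at $(a, b)$. Then $\Theta \vdash_\K \varepsilon$ contradicts \eqref{Eq:fails}.
\end{proof}

\begin{Remark}
The algebra $\MO_2$ in (i) is as small as possible. Indeed, every orthomodular lattice with fewer than six elements is Boolean, and orthomodular lattices can be amalgamated over Boolean subalgebras \cite{BHamal}.
\end{Remark}

\section{Dominions}\label{Sec:dominions}

For modular codomains, the whole matrix ring becomes available and dominions can be computed exactly.

\begin{Definition}
Given $\A \leq \Lat(\Q^n)$, let $R(\A)$ be the $\Q$-subalgebra of $M_n(\Q)$ generated by $\{P_V : V \in A\}$.
\end{Definition}

\begin{Theorem}\label{Thm:dominions}
Let $n \geq 4$ and let $\K \subseteq \MOL$ be a class containing $\Lat(\Q^n)$ and $\Lat(\Q^{2n})$. For every $\A \leq \Lat(\Q^n)$ and every subspace $U$ of $\Q^n$,
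\[
U \in \mathsf{d}_\K(\A, \Lat(\Q^n)) \iff P_U \in R(\A).
\]
\end{Theorem}

We first record a consequence in dimension four.

\begin{Corollary}\label{Cor:four}
The inclusion of $\A_2 \cong \MO_3$ into $\Lat(\Q^4)$ is an epimorphism in $\MOL$. Hence every subvariety of $\MOL$ containing $\Lat(\Q^4)$ has a nonsurjective epimorphism.
\end{Corollary}

\begin{proof}
The symmetric matrix $P_aP_bP_a$ has eigenvalues $\frac1{10}$, $\frac12$, and $0$, and $\ell_1$ is the eigenspace of the first. So $P_{\ell_1}$ is a rational polynomial in this matrix and belongs to $R(\A_2)$. Now apply Theorem~\ref{Thm:dominions} and Proposition~\ref{Prop:generation}.
\end{proof}

The proof of Theorem~\ref{Thm:dominions} rests on von Neumann's coordinatization theorem and on a lifting property of homomorphisms. The latter is proved by the standard technique of frames, and it plays the role that the lifting of ring homomorphisms to perfect meadows plays in \cite{CKM26}.

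\begin{Theorem}[{\cite[Part~II, Thm.~14.1]{vN60}}]\label{Thm:vN}
Suppose that the top of a complemented modular lattice is the join of $n \geq 4$ independent elements, any two of which have a common complement. Then the lattice is isomorphic to the lattice of principal right ideals of a von Neumann regular ring, in which joins are sums and meets are intersections.
\end{Theorem}

\begin{Proposition}\label{Prop:lift}
Let $n \geq 3$ and let $h$ be a bounded lattice homomorphism from $\Lat(\Q^n)$ to the subgroup lattice of an Abelian group $G$. Then there is a unital ring homomorphism $\hat{h} \colon M_n(\Q) \to \mathrm{End}(G)$ such that, for every subspace $U$, the idempotent $\hat{h}(P_U)$ has image $h(U)$ and kernel $h(U^\perp)$.
\end{Proposition}

\begin{proof}
Let $z_1, \dots, z_n$ be the standard basis and $G_i = h(\spn{z_i})$. Then $G = G_1 \oplus \dots \oplus G_n$. The subgroup $h(\spn{z_i - z_{i+1}})$ is a common complement of $G_i$ and $G_{i+1}$ in $G_i \oplus G_{i+1}$. Hence it equals $\{ x - \alpha_i(x) : x \in G_i \}$ for an isomorphism $\alpha_i \colon G_i \to G_{i+1}$. We use these isomorphisms to identify $G$ with $N^n$, where $N = G_1$.

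For $w \in \mathbb{Z}^n$ let $Nw = \{ (w_1x, \dots, w_nx) : x \in N \}$. Our identification ensures that
\begin{equation}\label{Eq:frame}
h(\spn{z_i}) = Nz_i \quad \text{and} \quad h(\spn{z_i - z_{i+1}}) = N(z_i - z_{i+1}).
\end{equation}
For integers $s$ and $t$, the equalities \eqref{Eq:mult}--\eqref{Eq:add2} remain true when each $\spn{w}$ is replaced by $Nw$, again by comparing coordinates. From \eqref{Eq:mult} we get $h(\spn{z_1 - z_3}) = N(z_1 - z_3)$. Then \eqref{Eq:add1} and \eqref{Eq:add2}, with $t = 1$, show by induction that $h(\spn{z_1 - sz_2}) = N(z_1 - sz_2)$ for every positive integer $s$. This subgroup must be a complement of $Nz_1$ in $Nz_1 \oplus Nz_2$, which means that multiplication by $s$ is bijective on $N$.

Therefore, $N$ is a vector space over $\Q$ and $G = \Q^n \otimes_\Q N$. The map $U \mapsto U \otimes N$ preserves sums and intersections. By \eqref{Eq:frame} and Proposition~\ref{Prop:frame}, it coincides with $h$. So we can take $\hat{h}(M) = M \otimes \mathrm{id}_N$.
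\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:dominions}]
Suppose first that $P_U \in R(\A)$. Let $f, g \colon \Lat(\Q^n) \to \CC$ be homomorphisms that agree on $A$, where $\CC \in \K$. We may assume that $\CC$ is nontrivial. The coordinate axes of $\Q^n$ are independent, span $\Q^n$, and have the hyperplane $x_1 + \dots + x_n = 0$ as a common complement. Their images under $f$ show that Theorem~\ref{Thm:vN} applies to $\CC$. In particular, we may view $\CC$ as a bounded sublattice of the subgroup lattice of an Abelian group $G$.

Let $\hat{f}, \hat{g} \colon M_n(\Q) \to \mathrm{End}(G)$ be given by Proposition~\ref{Prop:lift}. An idempotent endomorphism is determined by its image and kernel, and $f$ and $g$ preserve orthocomplements. Hence, for every subspace $V$,
\[
\hat{f}(P_V) = \hat{g}(P_V) \iff f(V) = g(V).
\]
So the subring on which $\hat{f}$ and $\hat{g}$ agree contains $P_V$ for every $V \in A$. It also contains the rational scalars, because inverses in a ring are unique. Thus it contains $R(\A)$. In particular, $\hat{f}(P_U) = \hat{g}(P_U)$, whence $f(U) = g(U)$.

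Conversely, suppose that $P_U \notin R(\A)$. We adapt the familiar device from operator algebras of conjugating by a unitary in the commutant. The algebra $R(\A)$ contains $I$ and is closed under transposition. So the orthogonal complement of an invariant subspace is invariant, and $\Q^n$ is a semisimple $R(\A)$-module. By the density theorem, $R(\A)$ then equals its double commutant in $M_n(\Q)$ (see, e.g., \cite[Chap.~XVII, \S3]{Lang}). Hence some $T \in M_n(\Q)$ commutes with $R(\A)$ but not with $P_U$. Let
\[
S = \begin{pmatrix} 0 & -T^{\mathsf{t}} \\ T & 0 \end{pmatrix} \quad \text{and} \quad O = (I + S)(I - S)^{-1}.
\]
Since $S$ is skew-symmetric, $I - S$ is invertible and $O$ is a rational orthogonal matrix. As $O + I = 2(I - S)^{-1}$, a matrix commutes with $O$ if and only if it commutes with $S$.

Define homomorphisms $f, g \colon \Lat(\Q^n) \to \Lat(\Q^{2n})$ by $f(V) = V \oplus V$ and $g(V) = O[V \oplus V]$. Then $f(V) = g(V)$ if and only if $P_V \oplus P_V$ commutes with $O$, that is, with $S$. Because $P_V$ is symmetric, this happens exactly when $P_V$ commutes with $T$. Therefore, $f$ and $g$ agree on $A$ but not on $U$. Since $\Lat(\Q^{2n}) \in \K$, we conclude that $U \notin \mathsf{d}_\K(\A, \Lat(\Q^n))$.
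\end{proof}

\end{document}
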